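\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\textbf{The $k$'th eigenvalue of a graph beyond the prime gap barrier}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hong asked how large the $k$'th eigenvalue $\lambda_k(G)$ of a graph $G$ of order $n$ can be. Let $c_k$ be the supremum of $\lambda_k(G)/n$. The known lower bound on $c_k$ for general large $k$ is due to Nikiforov, and its error is governed by the gaps between primes. His method gives $1/c_k=2\sqrt{k}+O(k^{0.2625})$, and the Riemann hypothesis would lower this exponent only to $1/4+\varepsilon$. We prove unconditionally that
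\[
1/c_k=2\sqrt{k}+O(k^{0.178}),
\]
and we obtain the exponent $1/6+\varepsilon$ under the Riemann hypothesis.

The graphs are assembled from affine planes of different orders, held together by a Kerdock code. Their leading eigenvalues are then made equal by adding vertices, at a cost that is only quadratic in the original differences.
\end{abstract}

\section{Introduction}

\textit{How large can the $k$'th largest eigenvalue $\lambda_k(G)$ of a graph $G$ of order $n$ be?}

This question goes back to Powers \cite{Pow} and Hong \cite{Hon}. Nikiforov \cite{Nik} showed that for fixed $k$ the answer is $(c_k+o(1))n$, where
\[
c_k=\sup\{\lambda_k(G)/n: G\text{ is a graph of order }n\geq k\},
\]
and that $c_k\sim 1/(2\sqrt{k})$. It is convenient to measure what remains unknown by
\[
\Delta_k=1/c_k-2\sqrt{k-1}.
\]

The upper bounds on $c_k$ have advanced a great deal lately. After Tang \cite{Tan} proved that $c_3=1/3$, Sivashankar, Tang, and Wakhare \cite{STW} used projection constants of Banach spaces to show that
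\begin{equation}
c_k\leq\frac{(k-2)\sqrt{k+1}+2}{2k(k-1)},\label{stw}
\end{equation}
with equality for $k=2,3,4,8,24$. Their bound implies that $\Delta_k\geq(2-o(1))k^{-1/2}$.

The lower bounds on $c_k$ have been improved for small $k$, see \cite{Lin} and \cite{STW}, but for general $k$ they still rest on the argument of \cite{Nik}. There Taylor's strongly regular graphs are used to show that $\Delta_k<1$ if $k=p^2-p+1$ and $p$ is an odd prime power, and any other $k$ is rounded up to such a value. Thus $\Delta_k$ is at most a constant times a prime gap near $\sqrt{k}$. The bound stated in \cite{Nik} is $\Delta_k<k^{1/3}$ for large $k$, and its proof gives $\Delta_k=O(k^{21/80})$. Under the Riemann hypothesis the same proof gives $\Delta_k=O(k^{1/4}\log k)$.

We shall go well below the exponent $1/4$ without any hypothesis.

\begin{theorem}\label{main}
There is a constant $C$ such that for every $k\geq2$,
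\[
c_k\geq\frac{1}{2\sqrt{k-1}+Ck^{21/118}}.
\]
\end{theorem}

Here $21/118=0.1779\ldots$. To get Theorem \ref{main} by rounding to Taylor graphs, one would need primes in all intervals $[x,x+O(x^{0.356})]$. The theorem does not determine the order of $\Delta_k$, which remains open.

The proof has two main steps. First, we show how to use several different primes in one graph. This lets us prescribe the number of large eigenvalues much more accurately than a single prime does. However, different primes produce different eigenvalues. This does little harm to the sum of the first $k$ eigenvalues, but $\lambda_k$ sees only the smallest of them, so the first step alone gives nothing new for Hong's problem. In the second step we add vertices that lift all these eigenvalues to a common level. A relative spread $\delta$ is removed at a relative cost of only $O(\delta^2)$.

In Section \ref{LB} we state the ingredients, carry out the second step, and deduce Theorem \ref{main}. Section \ref{BG} collects background on blowups, affine planes, Kerdock codes, and primes. The longer proofs are in Section \ref{PF}. Section \ref{RC} restates the result for $(-1,1)$-matrices and raises some questions.

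\section{\label{LB}Lower bounds on $c_k$}

Call a number $\theta\in(1/2,1)$ \emph{admissible} if there is a $\kappa>0$ such that
\begin{equation}
\pi(x+x^\theta)-\pi(x)\geq\kappa x^\theta/\log x\label{adm}
\end{equation}
for all large $x$, where $\pi$ is the prime counting function. Baker, Harman, and Pintz \cite{BHP}, p.~562, proved (\ref{adm}) with $\theta=21/40$ and $\kappa=9/100$. Hence Theorem \ref{main} is a case of the following statement.

\begin{theorem}\label{gen}
If $\theta$ is admissible, then $\Delta_k=O\bigl(k^{\theta/(4-2\theta)}\bigr)$.
\end{theorem}

The Riemann hypothesis implies that $\pi(x)=\operatorname{li}(x)+O(\sqrt{x}\log x)$, which makes every $\theta\in(1/2,1)$ admissible.

\begin{corollary}
Under the Riemann hypothesis, $\Delta_k=O(k^{1/6+\varepsilon})$ for every $\varepsilon>0$.
\end{corollary}

\subsection{Kernels}

Let $X$ be a finite set with positive weights $w(x)$. We call $\sum_xw(x)$ the \emph{mass} of $X$, and set $\langle f,g\rangle=\sum_xf(x)\overline{g(x)}w(x)$. A matrix $W$ indexed by $X$ acts on functions by
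\begin{equation}
(Wf)(x)=\sum_{y\in X}W(x,y)f(y)w(y).\label{act}
\end{equation}
A \emph{kernel} on $X$ is a symmetric matrix indexed by $X$ with entries in $\{-1,0,1\}$. Its eigenvalues are those of the operator (\ref{act}). Kernels are turned into graphs by a standard argument, which is recalled in \ref{blow}.

\begin{proposition}\label{kg}
If a kernel on a set of mass $L$ has $m$ eigenvalues that are at least $\lambda>0$, then $c_{m+1}\geq\lambda/(2L)$.
\end{proposition}

We shall need eigenspaces that are rich in $(-1,1)$-valued functions. Let $X$ have mass $1$. Call a space $U$ of real functions on $X$ \emph{sign-tight} if there is a finite family $\mathcal{B}\subset U$ of $(-1,1)$-valued functions such that
\begin{equation}
\frac{1}{|\mathcal{B}|}\sum_{b\in\mathcal{B}}\langle u,b\rangle b=\frac{u}{\dim U}\qquad\text{for all }u\in U.\label{tight}
\end{equation}
For example, a space with an orthonormal basis of $(-1,1)$-valued functions is sign-tight. The tensor product of two sign-tight spaces is sign-tight on the product set: take the products of the members of the two families, and check (\ref{tight}) on functions $u\otimes u'$.

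\subsection{Levelling eigenvalues}

The next theorem bounds $c_{M+1}$ in terms of a kernel whose $M$ chosen eigenvalues need not be equal.

\begin{theorem}\label{lev}
Let $W$ be a kernel on a set $X$ of mass $1$. Let $U_1,\ldots,U_t$ be mutually orthogonal sign-tight spaces of dimensions $m_1,\ldots,m_t$, and suppose that $W$ acts on $U_j$ as multiplication by $\alpha_j>0$. Set $M=\sum_jm_j$ and $\lambda=\max_j\alpha_j$. Then
\begin{equation}
\frac{1}{c_{M+1}}\leq2\sqrt{M}+\frac{1}{\lambda}\Bigl(1-\sum_jm_j\alpha_j^2+\sum_jm_j(\lambda-\alpha_j)^2+(\lambda\sqrt{M}-1)^2\Bigr).\label{levb}
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal{B}_j$ be a family satisfying (\ref{tight}) for $U_j$, and set
\[
y_j=m_j\lambda(\lambda-\alpha_j).
\]
For each $j$ with $y_j>0$ and each $b\in\mathcal{B}_j$, add to $X$ a new point, also denoted by $b$, of weight $y_j/|\mathcal{B}_j|$. Extend $W$ to a kernel $W'$ by letting
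\[
W'(b,x)=W'(x,b)=b(x)\qquad(x\in X),
\]
and letting $W'$ vanish on pairs of new points.

Given $u\in U_j$, extend it to a function $u'$ by $u'(b)=\langle u,b\rangle/\lambda$, the inner product being taken on $X$. By orthogonality, $u'$ vanishes at the new points coming from $\mathcal{B}_l$ with $l\neq j$. At every new point we have
\[
(W'u')(b)=\langle u,b\rangle=\lambda u'(b).
\]
On $X$, equation (\ref{tight}) gives
\[
W'u'=\alpha_ju+\frac{y_j}{\lambda|\mathcal{B}_j|}\sum_{b\in\mathcal{B}_j}\langle u,b\rangle b=\Bigl(\alpha_j+\frac{y_j}{\lambda m_j}\Bigr)u=\lambda u.
\]
So $\lambda$ is an eigenvalue of $W'$ of multiplicity at least $M$. The new mass $L=1+\sum_jy_j$ satisfies
\begin{align*}
2L&=2+\sum_jm_j\bigl((\lambda-\alpha_j)^2+\lambda^2-\alpha_j^2\bigr)\\
&=2\lambda\sqrt{M}+\Bigl(1-\sum_jm_j\alpha_j^2\Bigr)+\sum_jm_j(\lambda-\alpha_j)^2+(\lambda\sqrt{M}-1)^2.
\end{align*}
Now (\ref{levb}) follows from Proposition \ref{kg}.
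\end{proof}

A related device appears in the work of Y.~Lu on singular values \cite{Lu}, Lemma 3.3, where a block is joined to sets of suitable mass in order to bring pairs of opposite eigenvalues to $\pm1$.

\subsection{Kernels built from several primes}

Theorem \ref{lev} is useful when $\sum_jm_j\alpha_j^2$ is close to $1$. The following construction achieves this with an arbitrary list of primes.

\begin{theorem}\label{mix}
Let $t=2^s$ and $q=2^\nu$, where $\nu\geq3$ is odd and $\nu>4s$. Let $p_1,\ldots,p_t$ be primes, not necessarily distinct. There are a kernel $W$ and spaces $U_1,\ldots,U_t$ as in Theorem \ref{lev}, with
\[
m_j=2t(q-1)\,p_j(p_j+1)\qquad\text{and}\qquad\alpha_j=\frac{1-2t/q}{t\sqrt{2q}}\cdot\frac{p_j-1}{p_j^2}.
\]
\end{theorem}

We must also choose the primes so that $\sum_jm_j$ is just above $k-1$. A single prime can be placed near $x$ with relative error $x^{\theta-1}$. A bounded number of primes achieve the square of this error.

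\begin{theorem}\label{pri}
If $\theta$ is admissible, there is a power of two $t$ such that for every sufficiently large real $x$ there are primes $p_1,\ldots,p_t$ with $|p_j-x|\leq3x^\theta$ and
\[
0\leq\sum_{j=1}^tp_j(p_j+1)-tx^2\leq12t\,x^{2\theta}.
\]
\end{theorem}

Theorems \ref{mix} and \ref{pri} are proved in Section \ref{PF}. Let us see how they give the main result.

\begin{proof}[Proof of Theorem \ref{gen}]
Since $c_k\geq1/k$, we may assume that $r=k-1$ is large. Take $t$ from Theorem \ref{pri}. All implied constants below depend only on $\theta$. Choose $q=2^\nu$ with $\nu$ odd and
\[
r^{(1-\theta)/(2-\theta)}\leq q<4r^{(1-\theta)/(2-\theta)}.
\]
Define $x>0$ and $\delta$ by
\[
r=2t^2(q-1)x^2,\qquad\delta=x^{\theta-1}.
\]
Then $x$ is of order $r^{1/(4-2\theta)}$, so $\delta^2$ is of order $1/q$. Also $1/x\leq\delta^2$, because $\theta>1/2$.

Take the primes given by Theorem \ref{pri} and apply Theorem \ref{mix} to them. The total dimension $M=2t(q-1)\sum_jp_j(p_j+1)$ satisfies
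\[
r\leq M\leq(1+12\delta^2)r.
\]
Next,
\[
m_j\alpha_j^2=\frac1t\Bigl(1-\frac1q\Bigr)\Bigl(1-\frac{2t}q\Bigr)^2\Bigl(1+\frac1{p_j}\Bigr)\Bigl(1-\frac1{p_j}\Bigr)^2,
\]
and hence $1-\sum_jm_j\alpha_j^2=O(\delta^2)$. Finally, $p_j=(1+O(\delta))x$, so each $\alpha_j$ is $(1+O(\delta))/\sqrt{r}$, and so is their maximum $\lambda$. Therefore
\[
\sum_jm_j(\lambda-\alpha_j)^2=O(\delta^2)\qquad\text{and}\qquad(\lambda\sqrt{M}-1)^2=O(\delta^2).
\]
Since $c_k$ is nonincreasing in $k$, Theorem \ref{lev} yields
\[
\frac1{c_k}\leq\frac1{c_{M+1}}\leq2\sqrt{r}+O(\delta^2\sqrt{r})=2\sqrt{r}+O(\sqrt{r}/q).
\]
It remains to note that $\frac12-\frac{1-\theta}{2-\theta}=\frac{\theta}{4-2\theta}$, and that $\Delta_k\geq0$ by (\ref{stw}).
\end{proof}

\section{\label{BG}Notation and background}

We write $I$ and $J$ for the identity and the all ones matrix, $\|\cdot\|$ for the operator norm, and $i$ for the imaginary unit. The \emph{support} of a kernel is the set of pairs on which it is nonzero. A \emph{uniform} set has equal weights and mass $1$.

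\subsection{\label{blow}Blowups of kernels}

The doubling step below is from \cite{Nik}. Weighted blowups of $(-1,1)$-matrices are treated in \cite{STW}.

\begin{proof}[Proof of Proposition \ref{kg}]
The eigenvalues of a kernel $W$ on $X$ are those of the matrix with entries $\sqrt{w(x)w(y)}\,W(x,y)$. By continuity we may assume that the weights are rational. Take a large $N$ for which all the numbers $Nw(x)/L$ are integers, and repeat the row and the column of each $x$ that many times. The resulting matrix $B$ of order $N$ satisfies $\lambda_m(B)\geq\lambda N/L$.

Take Sylvester's symmetric Hadamard matrix of order between $N$ and $2N$, and replace each zero of $B$ by the entry of this matrix in the same position. We obtain a symmetric $(-1,1)$-matrix $S$. The difference $S-B$ is a sum of at most $|X|^2$ blocks, each of norm at most $\sqrt{2N}$. Thus
\[
\lambda_m(S)\geq\lambda N/L-|X|^2\sqrt{2N}.
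\]
The spectrum of the symmetric $(0,1)$-matrix
\[
\frac12\begin{bmatrix}J+S&J-S\\J-S&J+S\end{bmatrix}
\]
is the union of the spectra of $J$ and $S$. As $\|S\|\leq N$, it has $m+1$ eigenvalues that are at least $\lambda_m(S)$. Zeroing its diagonal lowers each eigenvalue by at most $1$, and leaves the adjacency matrix of a graph of order $2N$. Now let $N\to\infty$.
\end{proof}

\subsection{Kernels from affine planes}

In place of Taylor's graphs we use a version of the Steiner construction of Goethals and Seidel \cite{GS} and of Fickus, Mixon, and Tremain \cite{FMT}.

\begin{proposition}\label{pla}
For every prime $p$ there are a kernel $R_p$ on a uniform set $X_p$ and a sign-tight space $E_p$ of dimension $p(p+1)$ such that:

(i) $R_p$ acts on $E_p$ as multiplication by $(p-1)/p^2$;

(ii) $R_p$ annihilates the constants, and all functions in $E_p$ have mean zero.
\end{proposition}

\begin{proof}
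Let $D$ be the set of the $p+1$ directions of the plane $\F_p^2$, and let $X_p=\F_p^2\times\{-1,1\}^D$. If $P\neq P'$ and the line $PP'$ has direction $d$, set
\[
R_p\bigl((P,\xi),(P',\xi')\bigr)=\xi_d\xi'_d.
\]
If $P=P'$, let the entry be $0$. For a line $\ell$ of direction $d$, let $g_\ell(P,\xi)$ be $\xi_d$ if $P\in\ell$, and $0$ otherwise. These $p(p+1)$ functions are orthogonal, have mean zero, and satisfy $\langle g_\ell,g_\ell\rangle=1/p$. Let $E_p$ be their span. Averaging over $\xi'$ shows that $R_p$ annihilates the constants, so (ii) holds.

In the sum defining $(R_pg_\ell)(P,\xi)$, averaging over $\xi'$ leaves only the points $P'\in\ell\setminus\{P\}$ for which $PP'$ has direction $d$. Each of them contributes $\xi_d/p^2$. There are $p-1$ such points if $P\in\ell$, and none otherwise. This proves (i).

Finally, let $\mathcal{B}$ consist of all sums $\sum\pm g_\ell$ taken over one parallel class. These functions are $(-1,1)$-valued. For a fixed line $\ell$, the average of $\langle g_\ell,b\rangle b$ over all choices of signs is $g_\ell/p$ if the class contains $\ell$, and $0$ otherwise. There are $p+1$ classes, so (\ref{tight}) holds.
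\end{proof}

\subsection{\label{ker}The Kerdock functions}

The functions below come from the $\mathbb{Z}_4$-description of Kerdock codes and their mutually unbiased bases, see \cite{CCKS}. The same codes underlie de Caen's equiangular lines \cite{dC} and the association schemes of de Caen and van Dam \cite{dCvD}. We verify the identities that we need.

Let $q=2^\nu$ and $F=\F_q$. Write $\Tr$ for the trace from $F$ to $\F_2$, and set $e(x)=(-1)^{\Tr x}$. Every element of $F$ has a unique square root, and $e(x^2)=e(x)$. By \cite{SL}, $F$ has a basis over $\F_2$ in which $\Tr(xy)$ is the standard dot product. Let $|x|$ be the Hamming weight of $x$ in this basis, and let $\varphi(x)=i^{|x|}$. Then
\begin{equation}
\varphi(x+y)=\varphi(x)\varphi(y)e(xy).\label{phi}
\end{equation}
Taking $y=x$, we get $\overline{\varphi(x)}=\varphi(x)e(x)$. Since $\sum_u\varphi(u)=(1+i)^\nu$, we also get
\begin{equation}
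\sum_{u\in F}\varphi(u)e(\tau u)=\overline{\varphi(\tau)}\sum_{u\in F}\varphi(u+\tau)=(1+i)^\nu\,\overline{\varphi(\tau)}.\label{gau}
\end{equation}

For $\gamma,x\in F$, define a function on the uniform set $F^2$ by
\[
\psi_{\gamma,x}(a,b)=\varphi(ax)\,e\bigl((b+\gamma a)x\bigr).
\]
Its values are fourth roots of unity, and $\overline{\psi_{\gamma,x}}=\psi_{\gamma+1,x}$. Averaging first over $b$ and then over $a$, we find that for $x\neq0$,
\begin{equation}
\langle\psi_{\gamma,x},\psi_{\gamma',x'}\rangle=\begin{cases}1,&\text{if }(\gamma,x)=(\gamma',x');\\0,&\text{otherwise.}\end{cases}\label{ort}
\end{equation}

\subsection{Two classical inequalities}

The Brun--Titchmarsh inequality, in the form of Montgomery and Vaughan \cite{MV}, states that $\pi(y+H)-\pi(y)\leq2H/\log H$ for $y>0$ and $H>1$. In particular, a closed interval of large length $H$ contains at most $3H/\log H$ primes.

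Raikov's inequality \cite{Rai}, see also \cite{Kne}, states that if $A$ and $B$ are nonempty closed subsets of a circle group with normalized Haar measure $\mu$, then
\[
\mu(A+B)\geq\min\{1,\mu(A)+\mu(B)\}.
\]
A closed set of full measure is the whole circle. So if $h\mu(A)\geq1$, every point of the circle is a sum of $h$ points of $A$.

\section{\label{PF}Proofs of Theorems \ref{mix} and \ref{pri}}

\subsection{Proof of Theorem \ref{mix}}

As in Wilson's recursive constructions of designs \cite{Wil}, we shall place ingredients of different sizes on the parts of a master structure. Our master structure consists of $t$ kernels with disjoint supports, each having nearly all of its squared norm in a single positive eigenvalue of large multiplicity.

\begin{proposition}\label{spl}
Let $t$ and $q$ be as in Theorem \ref{mix}. On the uniform set $\F_q^2$ there are kernels $Z_1,\ldots,Z_t$ with pairwise disjoint supports, and sign-tight spaces $V_1,\ldots,V_t$ of dimension $2t(q-1)$, such that $Z_j$ acts on $V_j$ as multiplication by
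\[
\beta=\frac{1-2t/q}{t\sqrt{2q}}.
\]
\end{proposition}

\begin{proof}
We use the notation of \ref{ker}. For $\gamma\in F$, define a Hermitian matrix $K_\gamma$ by
\[
K_\gamma\bigl((a,b),(a',b')\bigr)=\sum_{x\in F}\psi_{\gamma,x}(a,b)\,\overline{\psi_{\gamma,x}(a',b')}.
\]
Set $d=a+a'$. By (\ref{phi}),
\[
\varphi(ax)\overline{\varphi(a'x)}=\varphi(dx)e(a'dx^2)=\varphi(dx)e\bigl(\sqrt{a'd}\,x\bigr),
\]
and so the above entry is equal to
\[
\sum_{x\in F}\varphi(dx)\,e\bigl((\sqrt{a'd}+b+b'+\gamma d)x\bigr).
\]
If $a=a'$, this sum is $q$ for $b=b'$, and $0$ for $b\neq b'$. If $a\neq a'$, we substitute $u=dx$ and use (\ref{gau}) to get
\begin{equation}
K_\gamma\bigl((a,b),(a',b')\bigr)=(1+i)^\nu\,\overline{\varphi(\tau+\gamma)},\qquad\text{where }\tau=\frac{\sqrt{a'd}+b+b'}{d}.\label{Kg}
\end{equation}
Note that $\tau$ depends on the pair of points, but not on $\gamma$.

Since $\nu>4s$, we can choose $s$ elements of $F$ of weight $4$ with disjoint supports. Let $\Gamma$ be their $\F_2$-span. Then $|\Gamma|=t$, and $\varphi=1$ on $\Gamma$. Hence also $e=1$ on $\Gamma$, whereas $e(1)=-1$ because $\nu$ is odd. So $1\notin\Gamma$. The subgroup
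\[
\Gamma^\perp=\{z\in F:e(\gamma z)=1\text{ for all }\gamma\in\Gamma\}
\]
has index $t$. Let $z_1,\ldots,z_t$ be representatives of its cosets, and define
\[
N_j=\frac1t\sum_{\gamma\in\Gamma}K_{z_j+\gamma},\qquad Z_j=\sqrt{2/q}\,(\re N_j-qI).
\]

\emph{The entries of $Z_j$.} The matrix $Z_j$ is real and symmetric, and its entries with $a=a'$ vanish. If $a\neq a'$, then (\ref{Kg}) and (\ref{phi}) show that the entry of $N_j$ is
\[
(1+i)^\nu\,\overline{\varphi(\tau+z_j)}\cdot\frac1t\sum_{\gamma\in\Gamma}e\bigl(\gamma(\tau+z_j)\bigr).
\]
The last factor is $1$ if $\tau\in z_j+\Gamma^\perp$, and $0$ otherwise. As $\nu$ is odd, the product of $(1+i)^\nu$ and any fourth root of unity has real part $\pm\sqrt{q/2}$. Thus the entry of $Z_j$ is $\pm1$ if $\tau\in z_j+\Gamma^\perp$, and $0$ otherwise. Therefore $Z_1,\ldots,Z_t$ are kernels with disjoint supports.

\emph{The eigenfunctions of $Z_j$.} Let $C_j=z_j+\Gamma+\{0,1\}$, a set of $2t$ elements. Since $\overline{K_\gamma}=K_{\gamma+1}$, we have
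\[
\re N_j=\frac1{2t}\sum_{\gamma\in C_j}K_\gamma.
\]
Under the action (\ref{act}), $K_\gamma f=\sum_x\langle f,\psi_{\gamma,x}\rangle\psi_{\gamma,x}$, while the matrix $qI$ acts as multiplication by $1/q$. In view of (\ref{ort}), if $\gamma\in C_j$ and $x\neq0$, then
\[
Z_j\psi_{\gamma,x}=\sqrt{\frac2q}\Bigl(\frac1{2t}-\frac1q\Bigr)\psi_{\gamma,x}=\beta\psi_{\gamma,x}.
\]
These $2t(q-1)$ orthonormal eigenfunctions split into conjugate pairs $\psi,\overline{\psi}$. Replace each pair by $\re\psi+\im\psi$ and $\re\psi-\im\psi$. This is a unitary change of basis, and the new functions are $(-1,1)$-valued. Their real span is the required space $V_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mix}]
Let $X$ be the uniform set $\F_q^2\times X_{p_1}\times\cdots\times X_{p_t}$. For points $x=(x_0,x_1,\ldots,x_t)$ and $y=(y_0,y_1,\ldots,y_t)$ of $X$, set
\[
W(x,y)=\sum_{l=1}^tZ_l(x_0,y_0)\,R_{p_l}(x_l,y_l).
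\]
At most one term is nonzero, so $W$ is a kernel.

Let $U_j$ be spanned by the functions $v(x_0)g(x_j)$ with $v\in V_j$ and $g\in E_{p_j}$. It is a tensor product of sign-tight spaces, the remaining factors being the constants. Hence it is sign-tight and has dimension $m_j$. The spaces $U_j$ are mutually orthogonal, because the functions in $E_{p_j}$ have mean zero.

Now apply $W$ to $v(x_0)g(x_j)$. A term with $l\neq j$ gives zero, since the function does not depend on $x_l$ and $R_{p_l}$ annihilates the constants. The term with $l=j$ multiplies the function by $\beta(p_j-1)/p_j^2=\alpha_j$. This number is positive, as $q>2t$.
\end{proof}

\subsection{Proof of Theorem \ref{pri}}

\begin{proof}
Take $\kappa$ as in (\ref{adm}). Fix an integer $h\geq15/(\kappa(2\theta-1))$ and a power of two $t\geq2h$. For large $x$, set
\[
G=x^\theta\qquad\text{and}\qquad H=x^{2\theta-1}<G.
\]
By (\ref{adm}) there are primes $p^-\in[x-2G,x-G]$ and $p^+\in[x+G,x+3G]$. Their difference $\ell=p^+-p^-$ lies between $2G$ and $5G$.

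Let $A$ be the union of the intervals $[p-H,p]$ over all primes $p\in(x,x+G]$. There are at least $\kappa G/\log x$ such intervals, and by the Brun--Titchmarsh inequality no point lies in more than $3H/\log H$ of them. So the Lebesgue measure of $A$ is at least
\[
\frac{\kappa G}{\log x}\cdot H\cdot\frac{\log H}{3H}=\frac{\kappa(2\theta-1)}{3}G\geq\frac{\ell}{h}.
\]
The set $A$ lies in an interval of length $G+H<\ell$, so it projects injectively to the circle $\mathbb{R}/\ell\mathbb{Z}$. By Raikov's inequality, $tx-(t-h)p^-$ is congruent modulo $\ell$ to a sum of $h$ points of $A$. That is, there are primes $p_1,\ldots,p_h\in(x,x+G]$, a real $z\in[0,hH]$, and an integer $a$ such that
\[
p_1+\cdots+p_h+(t-h)p^-+a\ell=tx+z.
\]
We have $0\leq a\leq t-h$, because
\begin{align*}
a\ell&=(t-h)(x-p^-)-\sum_{j=1}^h(p_j-x)+z\geq(t-2h)G\geq0,\\
(t-h-a)\ell&=(t-h)(p^+-x)+\sum_{j=1}^h(p_j-x)-z\geq(t-h)G-hH\geq0.
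\end{align*}
Let $p_{h+1},\ldots,p_t$ consist of $a$ copies of $p^+$ and $t-h-a$ copies of $p^-$. Then $|p_j-x|\leq3G$ for all $j$, and $\sum_{j=1}^t(p_j-x)=z$. Consequently
\[
\sum_{j=1}^tp_j(p_j+1)-tx^2=2xz+\sum_{j=1}^t(p_j-x)^2+\sum_{j=1}^tp_j.
\]
The right side is nonnegative and at most $2hxH+9tG^2+2tx\leq12t\,x^{2\theta}$.
\end{proof}

\section{\label{RC}Symmetric $(-1,1)$-matrices and open questions}

Following \cite{Nik}, let $d_k$ be the supremum of $\lambda_k(S)/n$ over all symmetric $(-1,1)$-matrices $S$ of order $n\geq k$. Proposition \ref{kg} gives $d_k\leq2c_{k+1}$. Conversely, if $A$ is an adjacency matrix, then $\lambda_k(2A-J)\geq2\lambda_{k+1}(A)$, since $J$ has rank one. Hence $d_k=2c_{k+1}$.

Likewise, let $c_{-k}$ be the supremum of $|\lambda_{n-k+1}(G)|/n$ over all graphs of order $n\geq k$. Weyl's inequality gives $\lambda_{k+1}(G)+\lambda_{n-k+1}(\overline{G})\leq-1$, so $c_{-k}\geq c_{k+1}$. Thus Theorem \ref{main} also improves the general lower bounds of \cite{Nik} on these two constants.

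\begin{corollary}
There is a constant $C$ such that for every $k\geq1$,
\[
d_k\geq\frac{1}{\sqrt{k}+Ck^{21/118}}\qquad\text{and}\qquad c_{-k}\geq\frac{1}{2\sqrt{k}+Ck^{21/118}}.
\]
\end{corollary}

For special $k$ the Kerdock code needs no help from planes. Indeed, Proposition \ref{spl} with $t=1$ gives $c_{2q-1}\geq(1-2/q)/(2\sqrt{2q})$. Together with (\ref{stw}), this shows that $\Delta_k$ has order $k^{-1/2}$ when $k+1$ is a power of $4$. For general $k$, Cram\'er's conjecture and Nikiforov's argument would give $\Delta_k=O(\log^2k)$. Our construction, with a bounded number of planes, does not go below the exponent $1/6$: its relative error is at least of order $1/q+1/p$, while $k$ is of order $qp^2$.

\begin{problem}
Prove unconditionally that $\Delta_k=O(k^{\varepsilon})$ for every $\varepsilon>0$.
\end{problem}

\begin{question}
Is the sequence $\Delta_k$ bounded?
\end{question}

\end{document}
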